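\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Cd}{\mathcal C^{\downarrow}}
\newcommand{\hC}{\hat{\mathcal C}}
\newcommand{\hCd}{\widehat{\mathcal C^{\downarrow}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hone}{\hat{\mathbf 1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Met}{\mathbf{1Met}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cont}{\mathfrak c}

\title{Counting the Monads for Nondeterminism,\\ Probability, and Termination}
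\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functor of possibly empty convex sets of distributions carries exactly two monad structures. For finitely generated sets, they are presented by convex semilattices with black-hole and with either bottom or top. The Hausdorff--Kantorovich lifting of this functor carries no monad structure. This settles three questions of Mio, Sarkis and Vignudelli. We also determine the number of monad structures, on sets and on metric spaces, for the other functors of convex sets that they consider.
\end{abstract}

\section{Introduction}

A monadic semantics \cite{Moggi} has two ingredients: a functor, which describes the outcomes of computations, and a monad structure on it, which describes how computations are sequenced. For programs with nondeterministic and probabilistic choice, a standard functor is $\C$, that of non-empty finitely generated convex sets of distributions. Its usual monad structure is presented by convex semilattices \cite{BSV19}. Termination can be added by allowing the empty set ($\C+\one$, the functor of convex Segala systems), by allowing subdistributions ($\C(+\one)$), or by using downward closed sets of subdistributions ($\Cd$). All four functors lift to the category $\Met$ of $1$-bounded metric spaces by means of the Hausdorff--Kantorovich distance \cite{MV20,MSV21}.

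Mio, Sarkis and Vignudelli \cite{MSV21} construct a monad on $\C+\one$ and prove that it is presented by convex semilattices with the bottom axiom $x\oplus\star=x$ and the black-hole axiom $x+_p\star=\star$. They also show that its multiplication is not non-expansive. They leave three questions open. Does the top axiom $x\oplus\star=\star$, together with black-hole, present a second monad on $\C+\one$? Is every monad on $\C+\one$ presented by a theory of convex semilattices containing black-hole? Does the lifting $\hC+\hone$ carry any monad structure?

The difficulty in the second question is that an arbitrary multiplication need not have anything to do with convex unions and Minkowski sums. Naturality alone does not force this, since $\C$ has many natural endomorphisms: one example sends a set to the full simplex on its support.

\medskip\noindent\textbf{Contributions.}
\begin{enumerate}
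\item In Section~\ref{sec:C} we prove that $\C$ has exactly one monad structure. The unit laws already determine the multiplication.
\item In Section~\ref{sec:Cplus} we prove our main result: $\C+\one$ has exactly two monad structures, presented by convex semilattices with black-hole and with bottom or top, respectively. With two or more termination states there is none. The counts in (1) and (2) also hold for compact convex sets and for arbitrary convex sets of finitely supported distributions.
\item In Section~\ref{sec:many} we show that $\C(+\one)$ and $\Cd$ behave very differently. Each carries exactly $2^{\cont}$ non-isomorphic monad structures, where $\cont$ is the cardinality of the continuum.
\item In Section~\ref{sec:met} we prove that $\hC+\hone$ has no monad structure, and that each of $\hC$, $\hC(+\hone)$ and $\hCd$ has exactly one.
\end{enumerate}

The second monad in (2) comes from the map $\gamma^\top$ proposed in \cite[\S VII]{MSV21}. The two monads are the convex analogues of two familiar multiplications on the powerset: union, and its variant in which an empty member is absorbing. McDermott, Pir\'og and Uustalu \cite{MPU} consider the counting problem for powerset and list functors. Sokolova and Woracek \cite[Thm.~5.3]{SW18} show that black-hole is the only functorial one-point extension of convex algebras. Their theorem prompted the second question above, but it takes the convex structure as given.

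Functors without any monad structure appear in \cite{KS18,DN18}. Rigidity results for natural transformations between probability functors appear in \cite{DDG16,DN18}, and from this line of work we take the idea of refining a distribution into equal parts and exploiting symmetry. Lemma~\ref{lem:mean} is a relative of the fact that law-invariant coherent risk measures dominate the expectation \cite{FS}.

\section{Background}

A \emph{monad structure} on an endofunctor $T$ is a pair $(\eta,\mu)$ making $T$ a monad. We often describe it by its Kleisli extension $k^\dagger=\mu\circ Tk$, and we write $f_*$ for $Tf$. Naturality gives $f_*\circ k^\dagger=(f_*\circ k)^\dagger$ and $k^\dagger\circ g_*=(k\circ g)^\dagger$.

\subsection{Monads on $\Set$ and Equational Theories}

We read $t\in T(I)$ as an operation with variables in $I$, and $k^\dagger(t)$ as the result of substituting $k(i)$ for each $i$. Elements of $T(\emptyset)$ are constants, and substitution fixes them. The set $T(1)$ is a monoid under substitution. The \emph{collapse} of $S\in T(X)$ is its image in $T(1)$, where $1=\{\bullet\}$. By naturality, a unit is determined by its value at $\bullet$.

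Let $\D(X)$ be the set of finitely supported distributions on $X$, and let $\cc$ denote convex hull. We use three functors, each acting on maps by direct image:
\begin{itemize}
\item $\C_\infty(X)$ consists of all non-empty convex subsets of $\D(X)$;
\item $\C_c(X)$ consists of those that are compact subsets of $\D(Y)$ for some finite $Y\subseteq X$;
\item $\C(X)$ consists of those that are finitely generated.
\end{itemize}
\emph{Throughout, $\F$ denotes any one of these three functors.} Its \emph{standard} monad structure $(\eta,\mu)$ has $\eta(x)=\{\delta_x\}$ and Kleisli extension
\begin{equation}\label{eq:std}
k^*(S)=\Big\{\sum_{x\in\supp\varphi}\varphi(x)\,\psi_x \;\Big|\; \varphi\in S,\ \psi_x\in k(x)\Big\}.
\end{equation}
See \cite{GP20,BSV19} for $\C_\infty$ and $\C$. The functor $\C_c$ is a submonad because \eqref{eq:std} is then a continuous image of a finite product of compact sets. With $\supp S=\bigcup_{\varphi\in S}\supp\varphi$, we have
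\begin{equation}\label{eq:supp}
\supp k^*(S)=\bigcup_{x\in\supp S}\supp k(x).
\end{equation}

A \emph{convex semilattice} is a semilattice $(A,\oplus)$ with convex algebra operations $+_p$, for $0<p<1$, such that $x+_p(y\oplus z)=(x+_py)\oplus(x+_pz)$. It is ordered by $a\le b$ iff $a\oplus b=b$. On $\F(X)$ the operations are convex union and weighted Minkowski sum, and the order is inclusion. A \emph{pointed} convex semilattice has in addition a constant $\star$. We consider the axioms
\[
(\bot)\ \ x\oplus\star=x,\qquad (\top)\ \ x\oplus\star=\star,\qquad (BH)\ \ x+_p\star=\star\quad(0<p<1).
\]

We view elements of $\C(X+\one)$ as polytopes of subdistributions on $X$. Then $\star$ is the set $\{0\}$, and \eqref{eq:std} and \eqref{eq:supp} also describe the standard monad $\C(+\one)$. A subdistribution is \emph{full} if its mass $|\varphi|$ is $1$. Let $\dn S$ be the set of subdistributions lying pointwise below some member of $S$, and let $\Cd(X)=\{S\in\C(X+\one)\mid S=\dn S\}$.

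\begin{proposition}\label{prop:known}
\begin{enumerate}
\item \textup{\cite{BSV19}} The monads $\C$ and $\C(+\one)$ are presented by convex semilattices and by pointed convex semilattices, respectively.
\item \textup{\cite[\S IV]{MSV21}} The functor $\Cd$ is a monad with unit $x\mapsto\dn\{\delta_x\}$ and extension \eqref{eq:std}, and $\dn:\C(+\one)\Rightarrow\Cd$ is a surjective monad map.
\end{enumerate}
\end{proposition}

For $f:X\to[0,1]$ put
\[
\varphi(f)=\sum_x\varphi(x)f(x),\qquad h_S(f)=\max_{\varphi\in S}\varphi(f),\qquad b(S)=\max_{\varphi\in S}|\varphi|.
\]
Formula \eqref{eq:std} gives $h_{k^*(S)}(f)=h_S(x\mapsto h_{k(x)}(f))$. Separating a point from $S'$ minus the positive orthant, in finitely many coordinates, gives
\begin{equation}\label{eq:sep}
S\subseteq\dn S'\iff h_S(f)\le h_{S'}(f)\text{ for all }f:X\to[0,1].
\end{equation}

\subsection{Monads on $\Met$}

The morphisms of $\Met$ are the non-expansive maps. Distinct summands of a coproduct are at distance $1$, and $\hone$ is the one-point space. Sets are given the discrete metric unless stated otherwise, and $[0,1]$ has its usual metric. The space $\hC(X)$ is $\C(X)$ with the Hausdorff lifting of the Kantorovich metric, and $\hCd(X)$ is the subspace $\Cd(X)$ of $\hC(X+\hone)$. All distances are written $d$.

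\begin{proposition}[\cite{MV20}, {\cite[\S\S II, V]{MSV21}}]\label{prop:metknown}
The standard monad structures on $\C$, $\C(+\one)$ and $\Cd$ are non-expansive, and hence are monad structures on $\hC$, $\hC(+\hone)$ and $\hCd$. The map $\dn$ is non-expansive.
\end{proposition}

The following estimates in $\hC(X+\hone)$ are immediate from the definition of the Kantorovich metric by couplings.
\begin{itemize}
\item[(M1)] If $f:X\to[0,1]$ is non-expansive, then $|h_S(f)-h_{S'}(f)|\le d(S,S')$.
\item[(M2)] For functions $g,g':I\to X$, we have $d(g_*S,g'_*S)\le h_S(i\mapsto d(g(i),g'(i)))$.
\item[(M3)] We have $d(\cc\{\varphi_i\}_i,\cc\{\psi_i\}_i)\le\max_i d(\varphi_i,\psi_i)$, and $d(\varphi,\psi)\le|\varphi|-|\psi|$ when $\psi\le\varphi$.
\end{itemize}

A \emph{lifting} of a $\Set$ functor $T$ is a $\Met$ functor that acts as $T$ on underlying sets and maps.

\begin{proposition}\label{prop:descend}
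Every monad structure on a lifting of $T$ is given, on underlying sets, by a monad structure on $T$.
\end{proposition}
\begin{proof}
The identity map from the discrete space on $X$ to $(X,d)$ is non-expansive. Naturality along it shows that the functions underlying the unit and the multiplication do not depend on $d$. Every function between discrete spaces is non-expansive, so these functions are natural on $\Set$. The monad laws are inherited.
\end{proof}

\section{$\Set$ monad $\C$ and its uniqueness}\label{sec:C}

As $\F(1)$ is a singleton, $\eta$ is the only possible unit for $\F$. The main result of this section says that the multiplication is forced too.

\begin{theorem}\label{thm:rigid}
If $m:\F\F\Rightarrow\F$ is natural and $m\circ\eta\F=m\circ\F\eta=\id$, then $m=\mu$. In particular, $\F$ has exactly one monad structure.
\end{theorem}

We first show that a natural transformation can only enlarge a convex set. We then apply this to slices of $m$.

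\begin{lemma}\label{lem:mean}
If $\beta:\D\Rightarrow\C_\infty$ is natural, then $\varphi\in\beta(\varphi)$ for every distribution $\varphi$.
\end{lemma}
\begin{proof}
Naturality along inclusions gives $\supp\beta(\varphi)\subseteq\supp\varphi$. We may therefore assume that $X=\supp\varphi$, a finite set. We claim that, for every stochastic matrix $K$ on $X$,
\begin{equation}\label{eq:kernel}
\psi\in\beta(\varphi)\ \Longrightarrow\ \psi K\in\overline{\beta(\varphi K)}.
\end{equation}

Let $u$ be uniform on $[N]=\{1,\dots,N\}$. By naturality along the projection, $\beta(\varphi\otimes u)$ has an element with $X$-marginal $\psi$. The permutations of $X\times[N]$ that preserve the first coordinate fix $\varphi\otimes u$, so they preserve the convex set $\beta(\varphi\otimes u)$. Averaging over them gives $\psi\otimes u\in\beta(\varphi\otimes u)$.

Put $I_j=[\frac{j-1}N,\frac jN)$. For each $x$, cut $[0,1)$ into consecutive intervals $J_{x,y}$ of lengths $K(x,y)$, for $y\in X$. For $\chi\in\D(X)$, define a distribution on $X\times[N]\times X$ by
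\[
\omega_\chi(x,j,y)=\chi(x)\cdot\operatorname{length}(I_j\cap J_{x,y}).
\]
Its $(x,j)$-marginal is $\chi\otimes u$ and its $y$-marginal is $\chi K$. By naturality, some $\omega\in\beta(\omega_\varphi)$ has $(x,j)$-marginal $\psi\otimes u$, and the $y$-marginal of $\omega$ lies in $\beta(\varphi K)$.

For each $x$, all but at most $|X|$ of the intervals $I_j$ lie inside a single $J_{x,y}$. For such pairs $(x,j)$ we have $\omega(x,j,\cdot)=\omega_\psi(x,j,\cdot)$, because $\supp\omega\subseteq\supp\omega_\varphi$. The remaining pairs have mass at most $|X|/N$ under $\psi\otimes u$. So the $y$-marginal of $\omega$ is within $|X|/N$ of $\psi K$ in each coordinate. Letting $N\to\infty$ proves \eqref{eq:kernel}.

Now take $\epsilon=\min_x\varphi(x)$ and $K(x,y)=(1+\epsilon)\varphi(y)-\epsilon\delta_x(y)$. This matrix is stochastic, $\varphi K=\varphi$, and
\[
\varphi=\tfrac1{1+\epsilon}\,\psi K+\tfrac\epsilon{1+\epsilon}\,\psi .
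\]
Choose $\psi$ in the relative interior of $\beta(\varphi)$. A proper convex combination of a relative interior point and a closure point of a finite-dimensional convex set belongs to that set \cite[Thm.~6.1]{Rock}. Hence $\varphi\in\beta(\varphi)$.
\end{proof}

\begin{lemma}\label{lem:inflate}
If $\beta:\F\Rightarrow\F$ is natural, then $S\subseteq\beta(S)$ for every $S\in\F(X)$.
\end{lemma}
\begin{proof}
Let $2=\{0,1\}$. We first show that $\delta_1\in\beta(\D(2))$.

If $\F=\C_\infty$, take $\psi\in\beta(\D(\mathbb N))$ and $i$ with $\psi(i)=0$, and apply the map sending $i$ to $0$ and everything else to $1$. In the other two cases, take $\psi\in\beta(\D([N]))$, for $N\ge2$, and $i$ with $\psi(i)\le1/N$. The same map gives an element of $\beta(\D(2))$ with mass at most $1/N$ at $0$. Since $\beta(\D(2))$ is closed, it contains $\delta_1$.

Fix $S\in\F(X)$. For $\chi\in\D(Y)$, form $S\oplus\{\chi\}\in\F(X+Y)$ and put
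\[
\beta'(\chi)=\beta(S\oplus\{\chi\})\cap\D(Y).
\]
The map $X+Y\to2$ sending $X$ to $0$ and $Y$ to $1$ takes $S\oplus\{\chi\}$ to $\D(2)$. So $\beta'(\chi)$ is non-empty, and it is clearly convex. It is natural in $Y$: for $g:Y\to Y'$, a distribution $\psi$ on $X+Y$ lies in $\D(Y)$ iff $(\id+g)_*\psi$ lies in $\D(Y')$. Lemma~\ref{lem:mean} gives $\chi\in\beta(S\oplus\{\chi\})$.

Take $Y=X$ and $\chi\in S$. The codiagonal $X+X\to X$ sends $S\oplus\{\chi\}$ to $S$, so $\chi\in\beta(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Given $t\in\F(I)$ and sets $S_i\in\F(X_i)$ for $i\in I$, write $t[S_i]_i=m(k_*t)$, where $k(i)$ is the copy of $S_i$ in $\F(\coprod_iX_i)$. We call the $X_i$ \emph{blocks}. We prove that
\begin{equation}\label{eq:goal}
t[S_i]_i=\Big\{\sum_ip(i)\psi_i\;\Big|\;p\in t,\ \psi_i\in S_i\Big\}.
\end{equation}
The theorem follows from this by naturality along codiagonals.

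Both sides of \eqref{eq:goal} are natural in each block. So we may replace $S_i$ by any set of which it is an image. When $\F=\C_\infty$, we replace it by $\cc\{\psi\otimes\delta_\psi\mid\psi\in S_i\}\subseteq\D(X_i\times S_i)$, whose generators have disjoint supports. In all three cases we may thus assume that
\begin{equation}\label{eq:closed}
S_i\cap\D(Y)\text{ is closed for every finite }Y\subseteq X_i .
\end{equation}
Note also that the image of $t[S_i]_i$ under $\coprod_iX_i\to I$ is $m(\eta_*t)=t$.

\emph{Replacement property.} Fix $j\in I$. For $S'\in\F(Y)$, let $U(S')$ be $t[S_i]_i$ with $S_j$ replaced by $S'$. Suppose that $\theta+q\psi\in U(S_j)$, where $\theta$ vanishes on $X_j$, $q\ge0$ and $\psi\in\D(X_j)$. We claim that
\begin{equation}\label{eq:replace}
\theta+q\chi\in U(S')\quad\text{for all }S'\in\F(Y)\text{ and all }\chi\in S'.
\end{equation}
This claim will be proved for arbitrary $t$ and $S_i$.

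Put $\beta(S')=\{\chi\in\D(Y)\mid\theta+q\chi\in U(S')\}$. Shrinking block $j$ to a point sends every $U(S')$ onto the same set $U(\{\delta_\bullet\})$, which contains $\theta+q\delta_\bullet$. Hence $\beta(S')\ne\emptyset$, and this settles the case $q=0$.

If $q>0$, then $\beta(S')$ is a rescaled affine slice of $U(S')$, so it belongs to $\F(Y)$. For $g:Y\to Y'$ we have $U(g_*S')=(\id+g)_*U(S')$. The preimages of $\theta+q\chi'$ under $(\id+g)_*$ are exactly the distributions $\theta+q\chi$ with $g_*\chi=\chi'$. So $\beta$ is natural, and Lemma~\ref{lem:inflate} gives \eqref{eq:replace}.

\emph{The inclusion $\supseteq$.} Given $p\in t$, choose an element of $t[S_i]_i$ whose image in $\D(I)$ is $p$. Use \eqref{eq:replace} to replace its components by the desired $\psi_i\in S_i$, one at a time. Only the finitely many $i\in\supp p$ are involved.

\emph{The inclusion $\subseteq$.} Every element of $t[S_i]_i$ has the form $\sum_ip(i)\psi_i$ with $p\in t$ and $\psi_i\in\D(X_i)$. Let $q=p(j)>0$. We must show that $\psi_j\in S_j$.

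Sending all other blocks to a single point gives
\[
q\psi_j+(1-q)\delta_\bullet\in t'[S_j,\{\delta_\bullet\}],
\]
where $t'\in\F(2)$ is the corresponding image of $t$. By \eqref{eq:replace}, for every $\chi\in S_j$ the set $t'[S_j,S_j]$ contains the distribution with $q\psi_j$ on the first block and $(1-q)\chi$ on the second. The codiagonal sends $t'[S_j,S_j]$ to $m(\eta(S_j))=S_j$.

Thus the map $\chi\mapsto q\psi_j+(1-q)\chi$ preserves $S_j$. Its iterates, started at any $\chi\in S_j$, stay in a fixed finite-dimensional simplex and converge to $\psi_j$. By \eqref{eq:closed}, $\psi_j\in S_j$.
\end{proof}

\section{$\Set$ monads on $\C+\one$ and their presentations}\label{sec:Cplus}

In this section we identify the extra element $\star$ of $\F(X)+\one$ with the empty set, and we put $k^*(\emptyset)=\emptyset$. Each of the three functors is closed under non-empty intersections with sets $\D(Y)$, so the following definition makes sense.

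\begin{definition}\label{def:two}
For $k:X\to\F(Y)+\one$, let $N_k=\{x\mid k(x)\ne\emptyset\}$. For $S\in\F(X)+\one$, put
\[
k^\bot(S)=k^*(S\cap\D(N_k)),\qquad
k^\top(S)=\begin{cases}k^*(S)&\text{if }\supp S\subseteq N_k,\\ \emptyset&\text{otherwise.}\end{cases}
\]
\end{definition}

The extension $(-)^\bot$ discards the nondeterministic choices that may fail. It is the one used in \cite{MSV21} for $\C+\one$ and in \cite{GP20} for $\C_\infty+\one$. The extension $(-)^\top$ fails as soon as some choice may fail.

\begin{theorem}\label{thm:main}
Let $\F\in\{\C,\C_c,\C_\infty\}$.
\begin{enumerate}
\item The functor $\F+\one$ has exactly two monad structures. Both have unit $\eta$, and their extensions are $(-)^\bot$ and $(-)^\top$. The two monads are not isomorphic.
\item If $|E|\ge2$, then $\F+E$ has no monad structure.
\item For $\F=\C$, the two monads are presented by pointed convex semilattices with $(\bot)$ and $(BH)$, and with $(\top)$ and $(BH)$, respectively.
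\end{enumerate}
\end{theorem}

We prove existence first, and then show that an arbitrary monad structure is determined by the value of $x\oplus\star$.

\begin{lemma}\label{lem:exist}
Both $(\eta,(-)^\bot)$ and $(\eta,(-)^\top)$ are monad structures on $\F+\one$.
\end{lemma}
\begin{proof}
The unit laws are immediate, and both extensions of $\eta\circ f$ equal $f_*$. For associativity, let $k:X\to\F(Y)+\one$ and $l:Y\to\F(Z)+\one$.

Put $k'(x)=k(x)\cap\D(N_l)$. A proper convex combination is supported in $N_l$ iff all its terms are. Hence $k^\bot(S)\cap\D(N_l)=k'^\bot(S)$. Moreover $l^\bot k=l^*k'$ and $N_{l^\bot k}=N_{k'}$. Associativity in $\F$ gives
\[
l^\bot k^\bot(S)=l^*k'^*(S\cap\D(N_{k'}))=(l^*k')^*(S\cap\D(N_{k'}))=(l^\bot k)^\bot(S).
\]

By \eqref{eq:supp}, each of $l^\top k^\top(S)$ and $(l^\top k)^\top(S)$ is non-empty exactly when $S\ne\emptyset$, $\supp S\subseteq N_k$, and $\supp k(x)\subseteq N_l$ for all $x\in\supp S$. In that case they agree by associativity in $\F$.
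\end{proof}

\begin{lemma}\label{lem:sub}
For any monad structure on $T=\F+E$, the inclusion $\F\Rightarrow T$ is a monad map from the standard monad.
\end{lemma}
\begin{proof}
Let $(\eta',\mu')$ be the structure. We have $T(1)=\{\eta(\bullet)\}\cup E$. If $\eta'(\bullet)\in E$, then every component of $\eta'$ is constant. The law $\mu'\circ\eta'T=\id$ would then make $T(2)$ a singleton, which it is not. So $\eta'=\eta$.

Let $S\in\F(I)$ and $k:I\to\F(X)$. Every $k(i)$ collapses to $\eta(\bullet)$. By naturality and the unit law, $k^\dagger(S)$ has the same collapse as $S$, namely $\eta(\bullet)$. Hence $k^\dagger(S)\in\F(X)$. So $\mu'$ restricts to a natural transformation $\F\F\Rightarrow\F$ satisfying the unit laws, and Theorem~\ref{thm:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a monad structure on $T=\F+E$. By Lemma~\ref{lem:sub}, each $T(X)$ is a convex semilattice whose operations extend those of $\F(X)$. Substitutions are homomorphisms, and so they preserve $\le$.

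The operations coming from $\F$ are also monotone in each argument. Indeed, let $t\in\F(I+\{z\})$, and write $t(a)$ for the result of substituting $a$ for $z$. For a fresh variable $z'$, formula \eqref{eq:std} gives $t(z)\subseteq t(z\oplus z')$. Substituting $a$ and $a'$ for $z$ and $z'$ shows that $a\le a'$ implies $t(a)\le t(a')$.

\emph{The constants.} Let $e\in E=T(\emptyset)$. The element $x\oplus e$ lies in $T(\{x\})=\{x\}\cup E$. If it equals $x$, then $e$ is the least element of every $T(X)$. If it equals some $e'\in E$, then substituting $e$ for $x$ gives $e'=e$, so $e$ is the greatest element of every $T(X)$.

By monotonicity, $x+_pe$ is therefore comparable with $x+_pz$. But $x$ and $x+_pz$ are incomparable in $\F(\{x,z\})$. So $x+_pe\ne x$, which means that $x+_pe\in E$. Substituting $e$ for $x$ now gives $x+_pe=e$. For any $e,e'\in E$, it follows that
\[
e=e'+_{1/2}e=e+_{1/2}e'=e'.
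\]
This proves (2).

\emph{The multiplication.} Let $E=\{\star\}$ and $t\in\F(I+\{z\})$. We compute $t(\star)\in T(I)$.

Suppose that $\star$ is least, so that the order on each $T(X)$ is inclusion. Put $t_0=t\cap\D(I)$. Monotonicity gives $t(\star)\subseteq t$, and hence $t(\star)\subseteq t_0$. Conversely $t_0\le t$, and substituting $\star$ for $z$ gives $t_0\le t(\star)$. So $t(\star)=t_0$.

Suppose that $\star$ is greatest. If $t\subseteq\D(I)$, then $t(\star)=t$. Otherwise, monotonicity gives $t\le t(\star)$, which no element of $\F(I)$ satisfies. So $t(\star)=\star$.

Now let $k:X\to T(Y)$, and let $r:X\to N_k+\{z\}$ fix $N_k$ and send its complement to $z$. By associativity and Lemma~\ref{lem:sub}, for $S\in\F(X)$ we have
\[
k^\dagger(S)=(k|_{N_k})^*\big((r_*S)(\star)\big).
\]
This is $k^\bot(S)$ in the first case and $k^\top(S)$ in the second. Also $k^\dagger(\star)=\star$. By Lemma~\ref{lem:exist} both cases occur, and they differ on $x\oplus\star$.

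A natural automorphism of $\F+\one$ fixes $\star$, the only element over $\emptyset$, and so restricts to $\F$. Lemma~\ref{lem:inflate}, applied to this restriction and to its inverse, shows that it is the identity. So the two monads are not isomorphic, and (1) is proved.

\emph{The presentations.} The presentation with $(\bot)$ is proved in \cite[\S III]{MSV21}. The monad with extension $(-)^\top$ satisfies $(\top)$ and $(BH)$, so evaluation is a monad map to it from the term monad of this theory. Evaluation is surjective by Proposition~\ref{prop:known}(1). Every term containing $\star$ is provably equal to $\star$, by induction using $(\top)$, $(BH)$ and commutativity. Terms without $\star$ evaluate to non-empty sets, and two such terms with the same value are provably equal by Proposition~\ref{prop:known}(1). So evaluation is also injective.
\end{proof}

\section{$\Set$ monads on $\C(+\one)$ and $\Cd$}\label{sec:many}

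The uniqueness arguments above use that $\F(1)$ has a single element. For the two functors built from subdistributions, $T(1)$ has continuum many elements, and they can be used to store unrelated data.

\begin{theorem}\label{thm:many}
Each of $\C(+\one)$ and $\Cd$ has exactly $2^{\cont}$ monad structures, and exactly $2^{\cont}$ up to isomorphism.
\end{theorem}
\begin{proof}
Let $T$ be either functor. Every element of $TT(X)$ is the image of an element of $TT(n)$ for some finite $n$, and $|TT(n)|\le\cont$. A monad structure is thus determined by countably many functions between sets of size at most $\cont$. This gives the upper bound.

Let $T^1(X)=\{S\in T(X)\mid b(S)=1\}$. This is a submonad of the standard monad, since $b(k^*(S))=h_S(b\circ k)$. Sending $S\ne\{0\}$ to $(b(S),S/b(S))$ gives an isomorphism of functors
\[
T\cong\big((0,1]\times T^1\big)+\one .
\]

Let $M$ be a chain of cardinality $\cont$ with least element $0$. Give $M\times T^1$ the unit $x\mapsto(0,\eta(x))$, where $\eta$ is the unit of $T^1$. Extend a map $\langle\ell,k\rangle:X\to M\times T^1(Y)$ by
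\[
(a,S)\longmapsto\Big(a\vee\bigvee_{x\in\supp S}\ell(x),\ k^*(S)\Big).
\]
The unit laws are clear, and associativity follows from \eqref{eq:supp}. Define the support of $(a,S)$ to be that of $S$. Supports still satisfy \eqref{eq:supp}, so we can adjoin an absorbing element $\star$ exactly as for $(-)^\top$ in Definition~\ref{def:two} and Lemma~\ref{lem:exist}. The result is a monad $T_M=(M\times T^1)+\one$. Its functor is isomorphic to $T$, because $|M|=\cont$.

The monad $T_M$ determines $M$ up to isomorphism. The monoid $T_M(1)$ is $(M,\vee)\times T^1(1)$ with a zero adjoined. The factor $T^1(1)$ is trivial for $\Cd$. For $\C(+\one)$ it consists of the intervals $[w,1]$, with $[w,1]\cdot[w',1]=[ww',1]$. In both cases, consider the non-zero idempotents $e$ such that $ev=e$ holds only for idempotent $v$. These are exactly the pairs $(a,\eta(\bullet))$, and they form a copy of $(M,\vee)$.

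Finally, there are $2^{\cont}$ non-isomorphic such chains. Take the ordered sums $\sum_{\alpha<\cont}(n_\alpha+\mathbb Q)$, where each $n_\alpha$ is a chain with two or three elements. The sequence $(n_\alpha)$ can be read off from the maximal finite intervals with more than one point.
\end{proof}

\section{Results about monads on $\Met$}\label{sec:met}

Passing to $\Met$ removes both monad structures on $\C+\one$. It also removes all the structures of Theorem~\ref{thm:many} except the standard ones.

\subsection{There is no monad structure on $\hC+\hone$}

\begin{theorem}\label{thm:none}
\begin{enumerate}
\item Let $G$ be a $\Met$ endofunctor such that $G(2)$ is non-empty and connected, and let $B$ be a non-empty space. Then $G+B$ has no monad structure. In particular, $\hC+\hone$ has none.
\item If any lifting $L$ of $\C+\one$ has a monad structure, then in $L(2)$
\[
\inf_{0<p<1}d\big(\{\delta_0\},\{p\delta_0+(1-p)\delta_1\}\big)>0 .
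\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $G+B$ has a monad structure with unit $\eta'$. As in Lemma~\ref{lem:sub}, $\eta'$ cannot take values in $B$, so $\eta'(0),\eta'(1)\in G(2)$. Choose $e\in B$ and define $k:2\to G(2)+B$ by $k(0)=\eta'(0)$ and $k(1)=e$. This map is non-expansive because $2$ is discrete. Hence $k^\dagger$ is continuous. But it sends two points of the connected space $G(2)$ into different summands, a contradiction.

The space $\hC(2)$ consists of the closed subintervals of $[0,1]$ with the Hausdorff metric, so it is connected.

(2) Use the same $k$, with $e=\star$. By Proposition~\ref{prop:descend} and Theorem~\ref{thm:main}, the non-expansive map $k^\dagger$ sends the two displayed sets to $\{\delta_0\}$ and $\star$. The distance between these is positive and does not depend on $p$.
\end{proof}

\subsection{Uniqueness of the monads $\hC$, $\hC(+\hone)$ and $\hCd$}

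\begin{theorem}\label{thm:metunique}
Each of the functors $\hC$, $\hC(+\hone)$ and $\hCd$ has exactly one monad structure, the standard one.
\end{theorem}

Existence is Proposition~\ref{prop:metknown}. Uniqueness for $\hC$ follows from Proposition~\ref{prop:descend} and Theorem~\ref{thm:rigid}.

For the rest of the section, $T$ is $\hC(+\hone)$ or $\hCd$. We fix an arbitrary monad structure $(\eta',\mu')$ on $T$, with extension $(-)^\dagger$. By Proposition~\ref{prop:descend}, it is natural with respect to all functions. Let $\pi:\hC(+\hone)\Rightarrow T$ be the identity in the first case and $\dn$ in the second. It is a surjective monad map for the standard structures. Our aim is to prove that it is also a monad map for $(\eta',\mu')$.

\begin{lemma}\label{lem:upper}
For $t\in T(I)$ and $k:I\to T(X)$, we have $k^\dagger(t)\subseteq\dn k^*(t)$. In particular, $b(vv')\le b(v)\,b(v')$ in the monoid $T(1)$.
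\end{lemma}
\begin{proof}
Let $f:X\to[0,1]$, and let $o:X\to[0,1]$ be constant with value $0$. For every $S\in T(X)$, we have $d(f_*S,o_*S)=h_S(f)$ in $T([0,1])$. Here $\le$ is (M2), and $\ge$ is (M1) applied to the identity of $[0,1]$. Using naturality, non-expansiveness of $\mu'$ and (M2), we get
\begin{align*}
h_{k^\dagger(t)}(f)&=d\big((f_*k)^\dagger(t),(o_*k)^\dagger(t)\big)\\
&\le h_t\big(i\mapsto d(f_*k(i),o_*k(i))\big)=h_t\big(i\mapsto h_{k(i)}(f)\big).
\end{align*}
Now apply \eqref{eq:sep}. The last assertion is the case $f=1$.
\end{proof}

\begin{lemma}\label{lem:unit}
The unit $\eta'$ is the standard one.
\end{lemma}
\begin{proof}
The element $\eta'(\bullet)$ is an interval $[a,c]$ of masses. It is the unit of the monoid $T(1)$, so Lemma~\ref{lem:upper} forces $c=1$. For $\hCd$ there is nothing more to prove.

Let $T=\hC(+\hone)$, and suppose that $a<1$. The map $\beta(S)=\mu'(\{\delta_S\})$ is natural and non-expansive. By Lemma~\ref{lem:upper}, $\beta(S)\subseteq\dn S$. By the unit law, $\beta([a,1])=\{\delta_\bullet\}$. So if $S$ collapses to $[a,1]$, then $\beta(S)$ consists of full members of $S$.

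Choose $r\in(a,1)$ and put
\[
S=\cc\{a\delta_x,a\delta_y,\delta_x,r\delta_y\},\qquad S'=\cc\{a\delta_x,a\delta_y,r\delta_x,\delta_y\}.
\]
Then $\beta(S)=\{\delta_x\}$ and $\beta(S')=\{\delta_y\}$ are at distance $1$. But $d(S,S')\le1-r$ by (M3), a contradiction.
\end{proof}

\begin{lemma}\label{lem:Cmap}
The restriction of $\pi$ to $\C$ is a monad map into $(T,\eta',\mu')$.
\end{lemma}
\begin{proof}
For $t\in\C(I)$ and $k:I\to\C(X)$, put $U=(\pi k)^\dagger(\pi t)$. By Lemma~\ref{lem:unit}, $\pi t$ and all $\pi k(i)$ collapse to $\eta'(\bullet)$. Hence so does $U$, and the set $U^1$ of its full members belongs to $\C(X)$.

Taking full members commutes with direct images, and $(\pi S)^1=S$ for $S\in\C(X)$. So $U^1$ defines a natural transformation $\C\C\Rightarrow\C$ satisfying the unit laws. Theorem~\ref{thm:rigid} gives $U^1=k^*(t)$.

For $\hC(+\hone)$, the collapse of $U$ shows that $U=U^1$. For $\hCd$, we have $\dn U^1\subseteq U$, and $U\subseteq\dn k^*(t)$ by Lemma~\ref{lem:upper}. In both cases $U=\pi(k^*(t))$.
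\end{proof}

Each $T(X)$ is therefore a pointed convex semilattice, with operations $\oplus'$ and $+'_p$ induced by $\mu'$ and with constant $\star=\{0\}$. By Proposition~\ref{prop:known}(1), the homomorphisms extending $\eta'$ form a monad map
\[
\sigma:\C(+\one)\Rightarrow(T,\eta',\mu').
\]
Explicitly, $\sigma_X(S)=[\eta',\star]^\dagger(\pi_{X+\one}S)$, where $S$ is read as a set of full distributions on $X+\one$. This formula, together with Lemmas~\ref{lem:upper} and~\ref{lem:unit}, shows that
\begin{equation}\label{eq:sigma}
\sigma\text{ is non-expansive},\qquad\sigma(S)\subseteq\dn S,\qquad\sigma=\pi\text{ on }\C(X).
\end{equation}

Call $S$ \emph{split} if $S=\cc\{\varphi_1,\dots,\varphi_n\}$, where the $\varphi_i$ have masses $m_i>0$ and pairwise disjoint supports $X_i$.

\begin{lemma}\label{lem:split}
If $S$ is split, then $\sigma(S)\subseteq\pi(S)$.
\end{lemma}
\begin{proof}
For $\hCd$ this is part of \eqref{eq:sigma}. Let $T=\hC(+\hone)$, and put $c=\min_im_i$. Choose $g:X\to[0,1]$ with value $c/m_i$ on $X_i$. Then $\varphi(g)=c$ for all $\varphi\in S$.

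For any subdistribution $\psi$ on $X$, the only coupling of $g_*\psi$ with $\delta_1$ gives $d(g_*\psi,\delta_1)=1-\psi(g)$. Hence $d(g_*S,\{\delta_1\})=1-c$. As $\sigma$ is natural, is non-expansive and fixes $\{\delta_1\}$, every $\psi\in\sigma(S)$ satisfies $\psi(g)\ge c$. By \eqref{eq:sigma}, $\psi\le\varphi$ for some $\varphi\in S$. Since $g>0$ on $\supp\varphi$, it follows that $\psi=\varphi$.
\end{proof}

For the opposite inclusion we need to know that $\sigma$ does not lose mass.

\begin{lemma}\label{lem:mass}
For $w\in[0,1]$, the element $v_w=\sigma([w,1])$ of $T(1)$ satisfies $b(v_w)=1$.
\end{lemma}
\begin{proof}
Since $\sigma$ is a monad map, $v_wv_{w'}=v_{ww'}$. The case $w=1$ is clear. For $w<1$, Lemma~\ref{lem:upper} and continuity of $\sigma$ give $b(v_w)^n\ge b(v_{w^n})\to b(v_0)$. So it suffices to show that $b(v_0)=1$, where $v_0=x\oplus'\star$. By Lemma~\ref{lem:upper}, every idempotent $v$ of $T(1)$ has $b(v)\in\{0,1\}$.

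\emph{Case $T=\hC(+\hone)$.} The element $v_0$ is idempotent. Suppose that $b(v_0)=0$, that is, $x\oplus'\star=\star$. Distributivity and Lemma~\ref{lem:split} give
\[
v_{1/2}=x\oplus'(x+'_{1/2}\star)=x+'_{1/2}(x\oplus'\star)=x+'_{1/2}\star=\sigma(\{\tfrac12\delta_x\})=\{\tfrac12\delta_x\}.
\]
Let $S=\cc\{\delta_x,\frac12\delta_y\}$. The set $\sigma(S)\subseteq S$ collapses to $v_{1/2}$, so it equals $\{\frac12\delta_y\}$. Its distance from $\cc\{\delta_x,\delta_y\}$ is $1$, by (M1) applied to the indicator of $x$. But $\sigma$ fixes $\cc\{\delta_x,\delta_y\}$, and $S$ is within $\frac12$ of that set. This contradicts non-expansiveness.

\emph{Case $T=\hCd$.} For $r\in[0,1]$, regard $J_r=\dn\cc\{\delta_x,r\delta_y\}$ as a binary operation of $(T,\eta',\mu')$. We claim that
\[
L_r:=J_r(J_r(x,y),y)\quad\text{equals}\quad J_r(x,y).
\]
For $r=1$ this is a semilattice law, because $J_1$ is $\oplus'$.

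Let $r<1$. Lemma~\ref{lem:upper} gives $L_r\subseteq J_r$. Since $J_r$ collapses to $\eta'(\bullet)$, so does $L_r$. Hence $L_r$ has a full member, which can only be $\delta_x$. Next, $L_r=\mu'(\Phi_r)$ for
\[
\Phi_r=\dn\cc\{\delta_{J_r},\,r\delta_{\eta'(y)}\}.
\]
By (M3) and non-expansiveness of $\dn$, we have $d(J_r,J_1)\le1-r$, and then $d(\Phi_r,\Phi_1)\le1-r$. So $d(L_r,J_1)\le1-r$. By (M1), some member of $L_r$ gives mass at least $r$ to $y$. As $L_r$ is convex and downward closed, it contains $J_r$. This proves the claim.

Substituting $\star$ for $y$ shows that $c_r=J_r(x,\star)$ is an idempotent of $T(1)$. Substitution is non-expansive, so $r\mapsto b(c_r)$ is a continuous map from $[0,1]$ to $\{0,1\}$. Since $c_0$ is the unit and $c_1=v_0$, we get $b(v_0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metunique}]
We show that $\sigma=\pi$. First let $S=\cc\{\varphi_1,\dots,\varphi_n\}$ be split, with all $m_i<1$. Put
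\[
S'=\cc\{\varphi_1/m_1,\varphi_2,\dots,\varphi_n\}.
\]
This set collapses to an interval $[w,1]$, so $\sigma(S')$ has a full member by Lemma~\ref{lem:mass}. The only full member of $\dn S'$ is $\varphi_1/m_1$, which therefore lies in $\sigma(S')$.

By (M3), $d(S,S')\le1-m_1$. Applying (M1) to the indicator of $X_1$, we find a member of $\sigma(S)$ that gives mass at least $m_1$ to $X_1$. The only such member of $\dn S$ is $\varphi_1$. The same argument applies to each $\varphi_i$, so $S\subseteq\sigma(S)$ by convexity. Since $\sigma(S)\in T(X)$, this gives $\pi(S)\subseteq\sigma(S)$. Lemma~\ref{lem:split} gives equality.

Any polytope generated by subdistributions with masses in $(0,1)$ is an image of such a split polytope: place its generators on disjoint copies of $X$. For $X\ne\emptyset$ these polytopes are dense in $\hC(X+\hone)$, and the case $X=\emptyset$ is trivial. Naturality and continuity now give $\sigma=\pi$.

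So $\pi$ is a monad map for both structures on $T$. By surjectivity, any $t\in T(I)$ and $k:I\to T(X)$ can be written as $t=\pi t_0$ and $k=\pi k_0$. Then $k^\dagger(t)=\pi(k_0^*(t_0))=k^*(t)$.
\end{proof}

\section{Examples of Applications}

Table~\ref{tab} collects the counts for the eight functors.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$\Set$ functor & Monad structures\\ \hline
$\C$ & $1$\\
$\C+\one$ & $2$\\
$\C(+\one)$ & $2^{\cont}$\\
$\Cd$ & $2^{\cont}$\\ \hline
\end{tabular}
\quad
\begin{tabular}{|c|c|}
\hline
$\Met$ functor & Monad structures\\ \hline
$\hC$ & $1$\\
$\hC+\hone$ & $0$\\
$\hC(+\hone)$ & $1$\\
$\hCd$ & $1$\\ \hline
\end{tabular}
\caption{The number of monad structures.}\label{tab}
\end{table}

Consider a step of a convex Segala system that chooses nondeterministically between $x$ and a fair coin toss between $x$ and $y$. Follow it by a step that skips at $x$ and deadlocks at $y$. By Theorem~\ref{thm:main}, a monadic semantics has only two options: the composite reaches $x$ with certainty, or it deadlocks. In both cases the coin toss alone, followed by the second step, deadlocks. In particular, no monad structure on $\C+\one$ conditions on the absence of deadlock. Nor can successful termination and deadlock be kept apart by using $\C+2$.

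For program distances, Theorem~\ref{thm:none}(2) shows that changing the distance from $\star$ to the other behaviours does not help. In any monadic metric lifting of $\C+\one$, the element $x+_py$ stays away from $x$ as $p\to1$. If one moves to subdistributions instead, Theorem~\ref{thm:metunique} shows that the Hausdorff--Kantorovich distance dictates how programs are sequenced.

\section{Directions for future work}

All distributions in this paper have finite support. The proof of Lemma~\ref{lem:mean} uses relative interiors in finite dimension, and the proof of Theorem~\ref{thm:rigid} replaces finitely many blocks one at a time. We do not know whether Theorem~\ref{thm:main} extends to countably supported distributions or to measures.

Another question is whether Theorem~\ref{thm:metunique} holds for $\hC(\cdot+A)$, where $A$ is an arbitrary metric space of exceptions. Our proof uses that this functor has a single constant when $A=\hone$.

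\end{document}
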